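\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}[1]{\mathsf{CC}_{#1}}
\newcommand{\CCp}{\mathsf{CC}_{\mathrm{post}}}
\newcommand{\CCf}{\mathsf{CC}_{\mathrm{fin}}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
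\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Post}{Post}

\title{Postnikov completeness without a bound on dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We weaken the choice axiom in Anel and Barton's criterion for Postnikov completeness, obtaining a condition on countable products which is necessary and sufficient for first countable $\infty$-topoi.
We also construct a Noetherian space on which all Postnikov towers converge although the $\infty$-topos of sheaves is not Postnikov complete, and we show that this cannot happen on a locally compact Hausdorff or metrizable space.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\CC d$ for the axiom that countable products of $(d-1)$-connected maps are surjections.
Anel and Barton proved that if an $\infty$-topos satisfies $\CC d$ for some finite $d$, then its hypercompletion is its Postnikov completion \cite[Theorem 1.1]{AB}.
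This extends the theorem of Mondal and Reinecke on replete topoi \cite{MR}, as well as Lurie's theorem on $\infty$-topoi locally of homotopy dimension $\leq d$ \cite[Proposition 7.2.1.10]{HTT}.
The hypothesis is not necessary, as sheaves on $\coprod_d\,[0,1]^d$ show.

We replace $\CC d$ by two of its consequences, in which no dimension is fixed.
\emph{Postnikov choice} ($\CCp$) says that the product of the terms of an inhabited formal Postnikov tower is inhabited.
\emph{Countable choice of finite dimension} ($\CCf$) says that, given for each $d$ a countable family of truncated $(d-1)$-connected objects, locally at least one of these families has an inhabited product.
Both are required to hold in all slices (Definitions~\ref{def:post} and~\ref{def:fin}).

\begin{theorem}
\label{thm:main}
Let $\cE$ be an $\infty$-topos satisfying $\CCf$.
Its hypercompletion is its Postnikov completion if and only if $\CCp$ holds in $\cE$.
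\end{theorem}

This contains the theorem of Anel and Barton, and allows their integer $d$ to vary from point to point without being locally bounded (Corollary~\ref{cor:pointwise}).
The hypothesis $\CCf$ can be dropped when $\cE$ is \emph{first countable} (Definition~\ref{def:first}), for example when it consists of the sheaves on a first countable space or on a countable site.

\begin{theorem}
\label{thm:first}
The hypercompletion of a first countable $\infty$-topos is its Postnikov completion if and only if $\CCp$ holds.
\end{theorem}

Postnikov completeness is known to amount to a property of \emph{limits} of increasingly connected towers, which is a form of dependent choice (see \cite[Section 5.5.6]{HTT} and \cite[Section 2]{NP}).
The point of these two theorems is that \emph{products} suffice.
We do not know whether $\CCp$ is sufficient in every $\infty$-topos (Question~\ref{question}).

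On the other hand, $\CCf$ alone is not sufficient, even when Postnikov towers converge.

\begin{theorem}
\label{thm:example}
There is a countable Noetherian topological space $W$ such that, in the $\infty$-topos $\Sh(W)$:
\begin{enumerate}
\item every open subset has finite homotopy dimension (so that $\CCf$ holds);
\item every object is the limit of its Postnikov tower;
\item there is an inhabited formal Postnikov tower whose limit is empty.
\end{enumerate}
\end{theorem}

Thus convergence of Postnikov towers does not imply Postnikov completeness.
This answers a question left open in \cite[Warning 1.23]{Haine} and \cite[Remarks 3.3 and A.8]{AB}.
It also shows that the uniform bound in Lurie's theorem cannot be omitted.
For the spaces of classical topology, by contrast, the theorem of Anel and Barton has a local converse.

\begin{theorem}
\label{thm:spaces}
Let $X$ be a locally compact Hausdorff space or a metrizable space, and let $\cE$ be the hypercompletion of $\Sh(X)$.
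The following are equivalent:
\begin{enumerate}
\item every object of $\cE$ is the limit of its Postnikov tower;
\item $\cE$ is Postnikov complete;
\item $X$ is covered by open sets $U$ such that $\cE_{/U}$ satisfies $\CC d$ for some finite $d$ depending on $U$;
\item every point of $X$ has a closed neighborhood of finite cohomological dimension.
\end{enumerate}
\end{theorem}

That bounded cohomological dimension controls Postnikov towers is classical (compare \cite[Section 2.1]{MV} and \cite[Section 2]{CM}).
The new implication is $(1)\Rightarrow(4)$.

\medskip
The appendix proves the reformulation of Postnikov completeness that we use.
As a by-product, slices of Postnikov complete $\infty$-topoi are Postnikov complete, which settles \cite[Remark 3.9]{AB}.

\paragraph{Conventions.}
Our terminology is that of \cite{AB}, and $\cS$ is the $\infty$-topos of spaces.
Surjections are effective epimorphisms, and $X$ is \emph{inhabited} if $X\to1$ is a surjection.
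Surjections are called $(-1)$-connected; for $m\geq0$, a map is \emph{$m$-connected} if it is a surjection with $(m-1)$-connected diagonal.
We write $X^{\leq m}$ for the $m$-truncation, and \emph{truncated} means $m$-truncated for some finite $m$.
An object $U$ has \emph{homotopy dimension $\leq d$} if every $(d-1)$-connected map to $U$ has a section.
An \emph{algebraic morphism} is a cocontinuous left-exact functor between $\infty$-topoi.

A \emph{formal Postnikov tower} is a tower $\dots\to X_1\to X_0$ in which $X_k$ is $k$-truncated and $X_{k+1}\to X_k$ is $k$-connected.
We call it inhabited if its terms are.
These towers form the Postnikov completion $\Post(\cE)$.
We say that $\cE$ is \emph{Postnikov convergent} if every object is the limit of its Postnikov tower, \emph{Postnikov effective} if every formal Postnikov tower is the Postnikov tower of its limit, and \emph{Postnikov complete} if both hold.
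By \cite[Lemma A.5]{AB}, $\cE$ is Postnikov effective if and only if its hypercompletion is its Postnikov completion, if and only if its hypercompletion is Postnikov complete.

Base change between slices preserves limits, colimits and truncations, and base change along a surjection reflects connectivity.
So, to prove that an object is inhabited, we may pass to the slice over any inhabited object $A$, and thereby assume that $A$ has a global section.

\section{Two weak choice axioms}

\subsection{Postnikov choice}

\begin{definition}[Postnikov choice]
\label{def:post}
An $\infty$-topos $\cE$ satisfies $\CCp$ if, for every inhabited formal Postnikov tower $X_\bullet$ in a slice $\cE_{/B}$, the product $\prod_k X_k$ is inhabited in $\cE_{/B}$.
\end{definition}

The axiom asks for a point in each $X_k$, with no compatibility between these points.
It can be applied to infinitely many towers at once if their connectivity grows.

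\begin{lemma}
\label{lem:many}
Suppose that $\cE$ satisfies $\CCp$, and work in any slice of $\cE$.
\begin{enumerate}
\item For each $d\geq0$, let $X^d_\bullet$ be a formal Postnikov tower with $(d-1)$-connected terms. Then $\prod_{d,k}X^d_k$ is inhabited.
\item For each $d\geq 0$, let $A_d$ be a truncated $(d-1)$-connected object. Then $\prod_dA_d$ is inhabited.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $d>k$, the object $X^d_k$ is $k$-truncated and $k$-connected, hence terminal.
So $Y_k=\prod_dX^d_k$ has only finitely many nontrivial factors.
Since truncation preserves finite products, $Y_\bullet$ is an inhabited formal Postnikov tower, and $\CCp$ applies to it.

(2) Apply (1) to the Postnikov towers of the $A_d$. Each $A_d$ is a term of its own tower.
\end{proof}

\subsection{Countable choice of finite dimension}

\begin{definition}[Countable choice of finite dimension]
\label{def:fin}
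An $\infty$-topos $\cE$ satisfies $\CCf$ if, for every family $(A_{d,k})_{d,k\geq0}$ of truncated objects of a slice $\cE_{/B}$ such that $A_{d,k}$ is $(d-1)$-connected, the object
\[
\coprod_d\ \prod_k A_{d,k}
\]
is inhabited in $\cE_{/B}$.
\end{definition}

\begin{proposition}
\label{prop:pointwise}
Let $(u_i^*:\cE\to\cF_i)$ be a family of algebraic morphisms which jointly reflect surjections.
Suppose that for each $i$ there is an integer $d_i\geq0$ such that $u_i^*$ sends every countable product of truncated $(d_i-1)$-connected maps to a surjection.
Then $\cE$ satisfies $\CCp$ and $\CCf$.
In particular, $\CC d$ implies both axioms for any finite $d$.
\end{proposition}
\begin{proof}
Fix $i$ and put $d=d_i$.
The product in $\cE_{/B}$ of objects $A_k\to B$ is a base change of the product of these maps in $\cE$.
So, in the situation of Definition~\ref{def:fin}, $u_i^*$ sends the $d$-th summand $\prod_kA_{d,k}\to B$ to a surjection.
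As $i$ is arbitrary, $\CCf$ holds.

Let $X_\bullet$ be an inhabited formal Postnikov tower in $\cE_{/B}$, and let $Q$ be the product over $X_d$ of the $X_k$ with $k\geq d$.
The maps $X_k\to X_d$ are truncated and $d$-connected, so $u_i^*$ sends $Q\to X_d\to B$ to a surjection.
This map factors through the product of all the $X_k$ over $B$, which proves $\CCp$.
\end{proof}

\begin{examples}
\label{ex:fin}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item Suppose that every object of $\cE$ is covered by objects of finite homotopy dimension. Then $\CCf$ holds, because a map $U\to B$ with $U$ of homotopy dimension $\leq d$ lifts to all the $A_{d,k}$.
\item Add to $\coprod_d\,[0,1]^d$ a point $\infty$ whose only neighborhood is the whole space.
Sheaves on $[0,1]^d$ satisfy $\CC d$ but not $\CC{d-1}$ \cite[Example 2.26]{AB}, so no $\CC d$ with $d$ finite holds near $\infty$.
Still, Proposition~\ref{prop:pointwise} applies to the restrictions to the cubes together with the stalk at $\infty$, since this stalk is the global sections functor and so preserves products.
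\end{enumerate}
\end{examples}

\subsection{First countable topoi}

\begin{definition}[First countability]
\label{def:first}
A point $x^*:\cE\to\cS$ is \emph{countably based} if $x^*=\colim_m\Map(U_m,-)$ for some tower $\dots\to U_1\to U_0$ in $\cE$.
We say that $\cE$ is \emph{first countable} if its countably based points jointly reflect surjections.
\end{definition}

\begin{examples}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item Sheaves on a first countable space form a first countable $\infty$-topos.
\item So do sheaves on a countable 1-category with finite limits, for a pretopology with countably many covering families.
This is the standard construction of points.
Given a map $A\to B$ which is not a surjection, choose $b\in B(U_0)$ which does not lift locally.
Build a tower $U_\bullet$ by treating in turn every covering family of every $U_m$: pull it back to the current object, and choose a member over which $b$ still does not lift locally.
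The tower defines a point, and the germ of $b$ at this point does not lift.
\end{enumerate}
\end{examples}

\begin{proposition}
\label{prop:first}
In a first countable $\infty$-topos, $\CCp$ implies $\CCf$.
\end{proposition}
\begin{proof}
Let $(A_{d,k})$ be a family over $B$ as in Definition~\ref{def:fin}.
Let $x^*=\colim_m\Map(U_m,-)$ be a point, and let $b\in x^*B$.
After discarding the first terms of the tower, $b$ is represented by a map $U_0\to B$, so that all the $U_m$ lie over $B$.
It suffices to find $d$ such that $U_d\to B$ lifts to $A_{d,k}$ for every $k$.

Suppose there is none, and choose for each $d$ an index $k(d)$ such that $U_d\to B$ does not lift to $A_{d,k(d)}$.
By Lemma~\ref{lem:many}~(2), the product $Q$ of the $A_{d,k(d)}$ over $B$ surjects onto $B$.
Hence $b$ lifts to $x^*Q$, which means that $U_m\to B$ lifts to $Q$ for some $m$.
Projecting to the factor $A_{m,k(m)}$ gives a contradiction.
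\end{proof}

\section{Proofs of the criteria}

By Proposition~\ref{prop:towers}, $\cE$ is Postnikov effective if and only if inhabited formal Postnikov towers have inhabited limits in all slices.
To produce a point of such a limit, Anel and Barton choose a point in each term and then a path between consecutive points \cite[Lemma 3.1]{AB}.
The connectivity needed for the second choice is not known to us when we make the first.
We therefore make the first choice for all connectivities at once.

\begin{lemma}
\label{lem:key}
If $\cE$ satisfies $\CCp$ and $\CCf$, then every inhabited formal Postnikov tower $X_\bullet$ in a slice of $\cE$ has an inhabited limit.
\end{lemma}
\begin{proof}
By $\CCp$, we may assume that each $X_d$ has a global section $x_d$.
Let $X^d_k$ be the fiber of $X_k\to X_d$ over $x_d$ when $k\geq d$, and the terminal object when $k<d$.
Then $X^d_\bullet$ is a formal Postnikov tower with $d$-connected terms, and there is a map $\lim_kX^d_k\to\lim_kX_k$.

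By Lemma~\ref{lem:many}~(1), we may assume further that every $X^d_k$ has a global section $y_{d,k}$.
Let $P_{d,k}$ be the object of paths in $X^d_k$ from $y_{d,k}$ to the image of $y_{d,k+1}$.
It is a base change of the diagonal of $X^d_k$, so it is truncated and $(d-1)$-connected.
A point in the limit of a tower consists of a point in each term and a path from each of them to the image of the next.
We thus have maps
\[
\coprod_d\ \prod_kP_{d,k}\ \longrightarrow\ \coprod_d\ \lim_kX^d_k\ \longrightarrow\ \lim_kX_k\,.
\]
The source is inhabited by $\CCf$, hence so is the target.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\CCp$ and $\CCf$ hold, then $\cE$ is Postnikov effective by Lemma~\ref{lem:key} and Proposition~\ref{prop:towers}.
Conversely, let $\cE$ be any Postnikov effective $\infty$-topos, and let $X_\bullet$ be an inhabited formal Postnikov tower in a slice.
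Then $\lim_kX_k$ is inhabited by Proposition~\ref{prop:towers}, and it maps to $\prod_kX_k$.
So $\CCp$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We have just seen that $\CCp$ is always necessary.
If it holds and $\cE$ is first countable, then $\CCf$ holds by Proposition~\ref{prop:first}, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}
\label{cor:pointwise}
Under the hypotheses of Proposition~\ref{prop:pointwise}, the hypercompletion of $\cE$ is Postnikov complete. \qed
\end{corollary}

Taking for the family $(u_i^*)$ the identity functor alone, we recover \cite[Theorem 1.1]{AB}.

\begin{question}
\label{question}
Is every $\infty$-topos satisfying $\CCp$ Postnikov effective?
\end{question}

\section{A convergent topos which is not complete}

This section proves Theorem~\ref{thm:example}.
The construction is modeled on Lurie's example of the Hilbert cube \cite[Counterexample 6.5.4.8]{HTT}.
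We assemble the face posets of the finite-dimensional cubes into a single poset, and then allow only cofinite open sets.

Order the alphabet $\{0,1,*\}$ by $0<*$ and $1<*$.
Let $W$ be the set of nonempty finite words, and write $|w|$ for the length of $w$.
We put $v\leq w$ if $|v|\leq|w|$ and $v_i\leq w_i$ for all $i\leq|v|$, and we write $\up v=\{w\mid v\leq w\}$.
Any two words have a least upper bound $v\vee w$, so that $\up v\cap\up w=\up(v\vee w)$.

We topologize $W$ by declaring the nonempty open sets to be the upward closed subsets with finite complement.
Proper closed subsets are finite, so $W$ is Noetherian.
Let $U_m$ be the open set of words of length $\geq m$.
Every nonempty open set contains some $U_m$, and the sets $\up w\cup U_m$ form a basis of neighborhoods of $w$.

Call a subset \emph{$r$-generated} if it is a union of $r\geq1$ sets of the form $\up w$.
An open set containing $U_m$ is generated by its finitely many words of length $\leq m$.
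We shall argue by induction on $r$, using the following observation:
\begin{equation}
\label{eq:induction}
\parbox{0.85\textwidth}{if $V$ is $r$-generated and $r\geq2$, then $V=V'\cup\up w$, where both $V'$ and $V'\cap\up w$ are $(r-1)$-generated.}
\end{equation}

For a sheaf $Z$ and an upward closed subset $V$, put
\[
Z\langle V\rangle=\colim_m Z(V\cup U_m)\,.
\]
This is $Z(V)$ when $V$ is nonempty and open, and it is the stalk $Z_w$ when $V=\up w$.
Since filtered colimits of spaces commute with pullbacks, the sheaf condition gives
\begin{equation}
\label{eq:MV}
Z\langle V\cup V'\rangle=Z\langle V\rangle\times_{Z\langle V\cap V'\rangle}Z\langle V'\rangle\,.
\end{equation}

Taking stalks defines an algebraic morphism $f^*:\Sh(W)\to\Fun(W,\cS)$, where in the target $W$ is viewed as a poset.
Its right adjoint is given by $(f_*G)(U)=\lim_UG$.
The functor $V\mapsto\lim_VG$ on upward closed sets also satisfies \eqref{eq:MV}, and $\lim_{\up w}G=G(w)$.

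\begin{lemma}
\label{lem:embedding}
The functor $f^*$ is fully faithful.
If $G$ takes contractible values on some $U_m$, then the counit $f^*f_*G\to G$ is invertible.
\end{lemma}
\begin{proof}
Consider the natural map $Z\langle V\rangle\to\lim_Vf^*Z$.
It is invertible for $V=\up w$, and both sides satisfy \eqref{eq:MV}.
By \eqref{eq:induction} it is invertible whenever $V$ is $r$-generated for some $r$, and in particular for every nonempty open set.
So the unit $Z\to f_*f^*Z$ is invertible.

Suppose $G$ is contractible on $U_m$. For $n\geq m$, the limits of $G$ over $U_n$ and over $\up w\cap U_n$ are contractible, so its limit over $\up w\cup U_n$ is $G(w)$.
Taking the colimit over $n$ gives $(f_*G)_w=G(w)$.
\end{proof}

\begin{lemma}
\label{lem:dimension}
An $r$-generated open set has homotopy dimension $\leq r-1$ in $\Sh(W)$.
\end{lemma}
\begin{proof}
Let $A\to B$ be an $n$-connected map of sheaves and let $V$ be $r$-generated.
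We claim that $A\langle V\rangle\to B\langle V\rangle$ is $(n-r+1)$-connected.
For $r=1$ this is a map of stalks.
For $r\geq2$, by \eqref{eq:induction}, \eqref{eq:MV} and induction, each of its fibers is a pullback of a cospan of $(n-r+2)$-connected spaces, and so is $(n-r+1)$-connected.
Now take $V$ open, $B=V$ and $n=r-2$.
\end{proof}

We now define the tower.
Embed $\RR^m$ in $\RR^{m+1}$ with last coordinate zero, and put
\[
T(w)=\bigl\{\,x\in\RR^{|w|}\setminus\{0\}\ \bigm|\ x_i\leq0\text{ if }w_i=0,\ \ x_i\geq0\text{ if }w_i=1\,\bigr\}\,.
\]
If $v\leq w$ then $T(v)\subseteq T(w)$, so $T$ defines an object of $\Fun(W,\cS)$.
If $w$ consists of $m$ stars, then $T(w)\simeq S^{m-1}$.
Otherwise some $w_i$ is $0$ or $1$, and $T(w)$ is star-shaped about $-e_i$ or $e_i$, hence contractible.
In particular every $T(w)$ is nonempty, and $T^{\leq n}$ is contractible on $U_{n+2}$.

\begin{lemma}
\label{lem:empty}
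The space $\lim_UT$ is empty for every nonempty open set $U$.
\end{lemma}
\begin{proof}
For some $m$, $U$ contains the poset $W_m$ of words of length $m$, and it is enough to show that $\lim_{W_m}T$ is empty.
Identify $W_m$ with the poset of faces of $[0,1]^m$, by sending $w$ to the face $C_w$ on which $t_i=w_i$ whenever $w_i\neq*$.
The nerve of the set of elements of $W_m$ below $w$ is the barycentric subdivision of $C_w$.
By the Bousfield--Kan formula \cite[Chapter XI]{BK}, a point of $\lim_{W_m}T$ therefore gives a continuous map $\varphi:[0,1]^m\to\RR^m\setminus\{0\}$ with $\varphi(C_w)\subseteq T(w)$ for all $w$.
Thus $\varphi_i\leq0$ on the face $t_i=0$, and $\varphi_i\geq0$ on the face $t_i=1$.

Such a map has a zero, by the Poincar\'e--Miranda theorem.
(Apply Brouwer's theorem to $t\mapsto\rho(t-\varphi(t))$, where $\rho$ is the nearest-point retraction onto the cube; the sign conditions force $\varphi$ to vanish at a fixed point.)
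This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Statement (1) is Lemma~\ref{lem:dimension}, and $\CCf$ follows by Examples~\ref{ex:fin}~a).
The functor $f^*$ commutes with truncations, $f_*$ commutes with limits, and Postnikov towers converge in $\Fun(W,\cS)$.
So Lemma~\ref{lem:embedding} gives, for every sheaf $Z$,
\[
Z=f_*f^*Z=f_*\lim_n\,(f^*Z)^{\leq n}=\lim_nf_*f^*(Z^{\leq n})=\lim_nZ^{\leq n}\,,
\]
which is (2).

For (3), put $T_n=f_*(T^{\leq n})$.
By Lemma~\ref{lem:embedding}, $f^*T_n=T^{\leq n}$.
Since $f^*$ is conservative and commutes with truncations, $T_\bullet$ is an inhabited formal Postnikov tower in $\Sh(W)$.
Its limit is $f_*T$, which is the empty sheaf by Lemma~\ref{lem:empty}.
\end{proof}

\section{Locally compact and metrizable spaces}

This section proves Theorem~\ref{thm:spaces}.
The \emph{cohomological dimension} of a space $C$ is the supremum of the $j$ such that $H^j(C,A)\neq0$ for some abelian sheaf $A$.
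It does not increase on passing to a closed subspace.
The first lemma is the usual source of nonconvergent Postnikov towers (compare \cite[Section 2.1]{MV} and \cite{Neeman}).

\begin{lemma}
\label{lem:EM}
In a Postnikov convergent $\infty$-topos, $\prod_{j\geq1}K(B_j,j)$ is $0$-connected for every sequence of abelian sheaves $B_j$.
\end{lemma}
\begin{proof}
Using the base points, form $Z=\colim_N\prod_{j\leq N}K(B_j,j)$.
Then $Z^{\leq n}=\prod_{j\leq n}K(B_j,j)$.
So $Z$ is $0$-connected, and by convergence it is the whole product.
\end{proof}

\begin{lemma}
\label{lem:power}
Let $C$ be a paracompact Hausdorff space of infinite cohomological dimension.
For every $n$ there are a torsion-free sheaf $I$ and a class $u\in H^1(C,I)$ whose cup power $u^n\in H^n(C,I^{\otimes n})$ is nonzero.
\end{lemma}
\begin{proof}
After increasing $n$, there is a nonzero class $\beta\in H^n(C,A)$.
By paracompactness, $\beta$ is represented by a \v Cech cocycle on an open cover $\mathcal V$ \cite[II.5.10]{Godement}.
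Let $L=\bigoplus_{V\in\mathcal V}\ZZ_V$, where $\ZZ_V$ is the extension by zero, and let $u$ be the class of the stalkwise split sequence
\[
0\to I\to L\to\ZZ\to0\,.
\]
The cocycle is a map $L^{\otimes(n+1)}\to A$ on the $n$-th term of the \v Cech resolution $L^{\otimes(\bullet+1)}$ of $\ZZ$.
The subcomplex $L\otimes I^{\otimes\bullet}$ is again a resolution of $\ZZ$, being the splice of the sequences $0\to I^{\otimes(p+1)}\to L\otimes I^{\otimes p}\to I^{\otimes p}\to0$.
On this subcomplex the cocycle factors through a map $\psi:I^{\otimes n}\to A$, and $\beta=\pm\psi_*(u^n)$.
Hence $u^n\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
The implication $(3)\Rightarrow(2)$ is Corollary~\ref{cor:pointwise}, applied to the restriction functors $\cE\to\cE_{/U}$, and $(2)\Rightarrow(1)$ is clear.

$(1)\Rightarrow(4)$.
Let $x\in X$.
Choose a compact set $K$ and closed paracompact neighborhoods $C_1,C_2,\dots$ of $x$ such that every open set containing $K$ contains $C_j$ for all large $j$.
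In the locally compact case, take $K=C_j$ to be a fixed compact neighborhood of $x$.
In the metrizable case, take $K=\{x\}$ and closed balls of radius $1/j$.

Suppose that every $C_j$ has infinite cohomological dimension.
Lemma~\ref{lem:power} gives classes $u_j\in H^1(C_j,I_j)$ with $u_j^{j^2}\neq0$.
Let $B_j$ be the direct image of $I_j^{\otimes j}$ on $X$, and put
\[
\alpha_j=u_j^{\,j}\in H^j(C_j,I_j^{\otimes j})=H^j(X,B_j)\,.
\]
By Lemma~\ref{lem:EM}, $X$ is covered by open sets on which all the $\alpha_j$ vanish simultaneously.
Some finite number $r$ of these sets cover $K$, and therefore cover $C_j$ for some $j\geq r$.
A class which vanishes on each member of a cover by $r$ open sets has zero $r$-th power, since this power lifts to cohomology with supports in the intersection of the complements.
So $u_j^{jr}=0$, which contradicts $u_j^{j^2}\neq0$.

$(4)\Rightarrow(3)$.
Let $U$ be the interior of a closed set $C$ of cohomological dimension $\leq c$, with $c\geq2$.
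On a closed subset $D\subseteq C$, every truncated $(c-1)$-connected sheaf has a global section.
Indeed, the obstructions to lifting along its finite Postnikov tower are classes of $j$-gerbes, which lie in groups $H^{j+1}(D,-)$ with $j\geq c$ \cite[Section 7.2.2]{HTT}.

We claim that, for every tower $Y_\bullet$ of truncated $(c-1)$-connected maps in $\cE_{/U}$, the map $\lim_kY_k\to Y_0$ is a surjection.
By base change we may assume that $Y_0$ is an open set $V\subseteq U$.
Since $X$ is regular, each point of $V$ has a closed neighborhood $D\subseteq V$.
Over $D$ we can choose compatible sections of the $Y_k$ one after the other.
Restricting them to the interior of $D$ proves the claim.

By the claim and Proposition~\ref{prop:towers}, all slices of $\cE_{/U}$ are Postnikov effective.
Being hypercomplete, they are Postnikov complete.
So, for $(c-1)$-connected objects $A_k$ of such a slice,
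\[
\prod_kA_k=\lim_n\ \prod_{k\leq n}A_k^{\leq n}\,.
\]
The terms on the right are inhabited and the transition maps are truncated and $(c-1)$-connected, so the product is inhabited by the claim.
By \cite[Lemma 2.8]{AB}, this says that $\cE_{/U}$ satisfies $\CC c$.
\end{proof}

\begin{remark}
Since $\CC d$ is a local condition \cite[Lemma 2.8]{AB}, it follows that the hypercomplete sheaves on a compact Hausdorff space form a Postnikov complete $\infty$-topos if and only if they satisfy $\CC d$ for some finite $d$.
\end{remark}

\appendix
\section{Postnikov effectivity and inhabited towers}

The next proposition is a variant, for $\infty$-topoi that need not be hypercomplete, of the characterization by highly connected towers in \cite[Section 5.5.6]{HTT} and \cite[Section 2]{NP}.
We include a proof for the reader's convenience.

\begin{proposition}
\label{prop:towers}
An $\infty$-topos $\cE$ is Postnikov effective if and only if every inhabited formal Postnikov tower in every slice of $\cE$ has an inhabited limit.
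\end{proposition}
\begin{proof}
Suppose the condition on towers holds.
We show by induction on $m\geq-1$ that, in every slice, a formal Postnikov tower $X_\bullet$ with $m$-connected terms has an $m$-connected limit $L$.
The case $m=-1$ is the hypothesis.
For $m\geq0$, put $P_k=L\times_{X_{k+1}}L$.
The map $P_k\to L\times L$ is a base change of the diagonal of $X_{k+1}$, so it is $k$-truncated and $(m-1)$-connected.
The map $P_{k+1}\to P_k$ is a base change of the diagonal of $X_{k+2}\to X_{k+1}$, so it is $k$-connected.
Thus $P_\bullet$ is a formal Postnikov tower over $L\times L$, and its limit is the diagonal of $L$.
By induction this diagonal is $(m-1)$-connected.
Since $L$ is inhabited, it is $m$-connected.

Now let $X_\bullet$ be any formal Postnikov tower in $\cE$.
For each $n$, the objects $X_{\max(k,n)}$ form a formal Postnikov tower in $\cE_{/X_n}$ with $n$-connected terms.
So $\lim_kX_k\to X_n$ is $n$-connected, and it exhibits $X_n$ as the $n$-truncation of the limit.

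Conversely, suppose that $\cE$ is Postnikov effective, and let $X_\bullet$ be an inhabited formal Postnikov tower in $\cE_{/B}$.
Write $h$ for the hypercompletion functor, which is left exact.
The map $X_k\to B\times_{hB}hX_k$ is truncated, and it is $\infty$-connected because $h$ inverts it.
So it is invertible, and $X_\bullet$ is the base change of $hX_\bullet$ along the surjection $B\to hB$.
We may therefore assume that $B$ and the $X_k$ are hypercomplete.
As the hypercompletion is Postnikov complete, we then have $X_k=\lim_nX_k^{\leq n}$, where the truncations are taken in $\cE$.

For $k\geq n$ the map $X_k\to X_n$ is $n$-connected, so $X_k^{\leq n}$ is equal to $Y_n=X_n^{\leq n}$.
The $Y_n$ form a formal Postnikov tower in $\cE$, and exchanging limits gives $\lim_kX_k=\lim_nY_n$.
By effectivity, the $0$-truncation of this limit is $Y_0=X_0^{\leq0}$.
Hence $\lim_kX_k\to X_0$ is a surjection, and so is its composite with $X_0\to B$.
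\end{proof}

\begin{corollary}
Slices of a Postnikov effective $\infty$-topos are Postnikov effective, and slices of a Postnikov complete $\infty$-topos are Postnikov complete.
\end{corollary}
\begin{proof}
The condition of Proposition~\ref{prop:towers} passes to slices, and so does hypercompleteness.
\end{proof}

\end{document}
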